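# Sharp thresholds for ancestral sequence reconstruction with insertions and deletions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A uniform binary word of length $k$ is broadcast down a $d$-ary tree with substitutions, insertions and deletions. We reconstruct it from the leaves in polynomial time, at any depth, for every $d\ge2$ and every fixed positive substitution rate below the Kesten–Stigum bound. The error per letter is arbitrarily close to the optimal error of the deep tree without insertions and deletions. For odd $d$, letters can be recovered at their exact positions for indel rates up to order $k^{-2/(d+1)}(\log k)^{-(d-1)/(d+1)}$, and this order is optimal. If a small fraction of alignment gaps is allowed, the indel rate can be a constant.

## 1. Introduction

We use the model of Andoni, Daskalakis, Hassidim and Roch [1]. The tree is complete and $d$-ary, with depth $H\ge1$ and $n=d^H$ leaves. The root carries a uniform word $X\in\{\pm1\}^k$. Along each edge, each letter is flipped with probability $p_s$, deleted with probability $p_d$, and followed by a new uniform letter with probability $p_i$. All these choices are independent. Insertions and deletions are called *indels*. Given the tree and the leaf words, we seek an estimate $\hat X\in\{\pm1\}^k$. Put
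$$\theta=1-2p_s,\qquad m=\lceil d/2\rceil,\qquad \Lambda(p)=p^m\log^{m-1}(1/p).$$

Let $\beta_H$ be the least possible error probability for one root letter when there are no indels. It increases with $H$ to a limit $\beta^*=\beta^*(d,\theta)$. We have $\beta^*<1/2$ exactly when $d\theta^2>1$, the Kesten–Stigum condition (see [7]).

### Previous results

The main theorem of [1] recovers each letter with error $O(d^{-1}\log d)$, outside an event of small constant probability. It requires $d$ to be large and odd, and, for suitable constants $\Phi,\Phi',\Phi''$,
$$d\theta^2>\Phi\log d,\qquad p_i+p_d<\frac{\Phi'}{k^{2/3}\log n},\qquad \Phi''\log^3n<k<\mathrm{poly}(n).\tag{1}$$
To our knowledge this is still the best result for recovering the root letters of a deep tree. Later work allows more indels in related problems.

- Andoni, Braverman and Hassidim [2] recover the tree topology at indel rate $O(1/\log^2n)$, using a weaker reconstruction guarantee at internal nodes.
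- Ganesh and Zhang [9] recover the topology up to the Kesten–Stigum bound, with constant and nearly equal insertion and deletion rates. They estimate sums of ancestral letters over blocks longer than $\sqrt k$, not the letters themselves.
- Approximate reconstruction at constant deletion or indel rates is known on a star [4, 5, 6]. Consistent reconstruction is known on densely sampled trees of bounded height [8].

### New results

An *alignment* of $X$ with $\hat X$ is a strictly increasing partial map $\psi$ from $\{1,\dots,k\}$ to itself. Its *gaps* are the indices outside its domain. Its *mismatches* are the indices $j$ with $\hat X_{\psi(j)}\ne X_j$. It may depend on the entire process.

**Theorem 1.** Let $d\ge2$, $d^{-1/2}<\theta<1$ and $\varepsilon>0$. There are $p_0,C>0$ such that the following holds for all $k,H\ge1$, all $0<p\le p_0$, and all rates with $p_i+p_d\le p$. Each of these guarantees is achieved by a randomized algorithm in time $\mathrm{poly}(n,k,\log(1/p))$.

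(a) For every $j$, $\ \mathbb P(\hat X_j\ne X_j)\le\beta^*+\varepsilon+Ck\Lambda(p)$.

(b) There is an alignment of $X$ with $\hat X$ having, in expectation, at most $Ckp\log(1/p)$ gaps and at most $(\beta^*+\varepsilon)k$ mismatches.

The constants are uniform for $\theta$ in compact subsets of $(d^{-1/2},1)$.

**Theorem 2.** The following hold for every estimator.

(a) For any indel rates, $\mathbb P(\hat X_j\ne X_j)\ge\beta_H$. An alignment with at most $gk$ expected gaps, $0<g\le1/2$, has at least $(\beta_H-O(\sqrt g\log(1/g)))k$ expected mismatches.

(b) Let $0<\theta<1$ and $p_i=p_d=p/2$, with $0<p\le1/2$. Put $\Lambda'=\Lambda(p)$ for odd $d$ and $\Lambda'=p^m$ for even $d$. Then, with $C=C(d,\theta)$,
$$\mathbb P(\hat X_j\ne X_j)\ge\tfrac12-C\big(\Lambda'\min(j,k+1-j)\big)^{-1/6}.$$

So the condition $d\theta^2>1$ and the error $\beta^*$ are optimal as $H\to\infty$. For odd $d$, the case treated in [1], and for $d=2$, the indel threshold for recovery at exact positions is
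$$p\asymp(k\log^{m-1}k)^{-1/m}$$
when $p_i=p_d$. Well below it the error is at most $\beta^*+o(1)$. Well above it the average error tends to $1/2$. For even $d\ge4$ the exponent $1/m$ is sharp, but a logarithmic gap remains.

The constants in Theorem 1 deteriorate as $p_s\to0$. The next theorem covers that case.

**Theorem 3.** For $d\ge2$ and $\varepsilon>0$ there is $c>0$ with the following property. Suppose $0\le p_s\le c$, and $p=p_i+p_d$ satisfies $p\log^3(nk)\le c$ and $kp^m\log^{m-1}(nk)\le c$. Then a randomized polynomial-time algorithm achieves $\mathbb P(\hat X_j\ne X_j)\le\varepsilon$ for all $j$.

For $d\ge3$, Theorems 1(a) and 3 together cover the whole range (1). Indeed, $kp^{3/2}$ and $p\log^3(nk)$ are small there when $\Phi'$ is small. Unlike the algorithm of [1], ours are randomized and use the values of $p_i$ and $p_d$. We count operations on real numbers at unit cost.

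### Method

As in [1], we align and estimate recursively from the leaves. As in Mossel [12], we treat many levels at once in order to reach the Kesten–Stigum bound. There are two main difficulties.

First, alignment failures in sibling subtrees are correlated through the parent word. Hypercontractivity shows that two failures at the same place are still much rarer than one. A single failure is outvoted.

Second, misaligned letters cannot simply be handed to an adversary, since adversaries can move the reconstruction threshold [11]. We construct a nonlinearity that removes, to first order, the part of the error that survives averaging. A similar cancellation is used in FastICA [10].

## 2. Preliminaries

Besides the inequalities of Hoeffding and McDiarmid, we use two known results.

**Hypercontractivity** (Bonami–Beckner; see [13]). The noise operator $T_\rho$ on the uniform cube satisfies $\|T_\rho f\|_r\le\|f\|_{1+(r-1)\rho^2}$ for $r\ge1$ and $0\le\rho\le1$. In particular, $\|f\|_4\le\sqrt3\|f\|_2$ for linear $f$.

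**Noisy leaves** (Yu and Polyanskiy [14, Theorem 1]). In the model without indels, flip each leaf independently with a fixed probability less than $1/2$. Then the optimal error still tends to $\beta^*$ as the depth grows. (They prove that the log-likelihood ratio $R$ has the same weak limit with and without leaf noise. The optimal error is $\mathbb E(1+e^{|R|})^{-1}$.)

A *cycle* is a finite cyclically ordered set. We write $x^+$ for the successor of $x$, and $[y,z]$ for the arc from $y$ forward to $z$. The whole cycle also counts as an arc. A *matching* between cycles is an injective partial map that preserves the cyclic order of triples.

For the upper bounds we close the root word into a cycle. Each node $v$ then carries a cycle $V_v$ of *sites*, and a site keeps its name when inherited. The *genealogy* is the record of all indels.

We let each site $x$ carry an independent indel-free broadcast $\sigma_u(x)\in\{\pm1\}$ on the whole subtree of the node where it is born. Thus $\sigma_u(x)$ is defined even if $x$ has been deleted before $u$. The word at $u$ is $\sigma_u=(\sigma_u(x))_{x\in V_u}$. Each leaf word is read from an independent uniform starting point, which the algorithm can arrange itself.

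The *data at $v$* consist of $V_v$, the genealogy and starting points below $v$, and the spins at and below $v$ of the sites in $V_v$ or born below $v$. Given $V_v$, their law is invariant under rotations of $V_v$ and under negating all spins.

**Lemma 4 (decoupling).** Let $u_1,\dots,u_r$ be nodes on one level whose upward paths of length $s$ are edge-disjoint. Condition on the genealogy down to that level. Let $E_i$ be an event determined by the data at $u_i$, with $\mathbb P(E_i)\le b$. Then
$$\mathbb P(E_1\cap\dots\cap E_r)\le b^{\,r/(1+(r-1)\theta^{2s})}.$$

*Proof.* Let $v_i$ be the ancestor $s$ levels above $u_i$. Let $f_i\in[0,1]$ be the conditional probability of $E_i$ given the spins at $u_i$ of the sites in $V_{u_i}\cap V_{v_i}$. Given the words at the $v_i$, the events are independent, with probabilities $T_{\theta^s}f_i(\sigma_{v_i})$. Put $t=1+(r-1)\theta^{2s}$. Hölder's inequality and hypercontractivity bound the probability by $\prod_i\|T_{\theta^s}f_i\|_r\le\prod_i\|f_i\|_t\le b^{r/t}$. ∎

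## 3. Aligning and merging

Fix $K\ge1$, an integer $w\ge8K^2$, and a cycle $V$ with $|V|\ge w$. Consider a *target* $A:V\to[-K,K]$, an *estimate* $\hat A:P\to[-K,K]$ on another cycle $P$, and a matching $\pi$ from $V$ to $P$.

A *span* of $\pi$ is either the pair $(V,P)$ or a pair $([y,z],[\pi y,\pi z])$ with distinct $y,z\in\operatorname{dom}\pi$. We refer to a span by its first arc $I$. Its *defect* is the number of unmatched elements in its two arcs, and
$$\operatorname{cost}(I)=w\cdot\operatorname{defect}(I)+\sum_{y\in I\cap\operatorname{dom}\pi}\big(\hat A(\pi y)-A(y)\big)^2 .$$
We call $\pi$ *$\delta$-clean at $x$* if $\operatorname{cost}(I)\le\delta(|I|+w)$ for every span containing $x$.

**Lemma 5.** Let $\pi$ be $\delta$-clean at $x$, with $\delta\le1/2$. Then $x,x^+\in\operatorname{dom}\pi$ and $\pi(x^+)=\pi(x)^+$. Moreover, $\pi$ is $2\delta$-clean at each of the next $w$ sites.

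*Proof.* The full span has defect at most $|V|/w$, so the domain has at least two elements. Take consecutive elements $y,z$ of the domain with $x\in[y,z]\setminus\{z\}$. If this span has defect $g$, then $wg\le(g+2+w)/2$. This forces $g=0$, which proves the first claim.

A span containing one of the next $w$ sites can be extended back to $x$ by adding at most $w$ sites. Extension does not reduce the cost, which proves the second claim. ∎

Let $\operatorname{Align}(\hat A,\hat B)$ be a matching $\mu$ of maximum weight
$$\operatorname{wt}(\mu)=\sum_{(i,j)\in\mu}\big(w+\hat A(i)\hat B(j)\big).$$
It is computed by the usual alignment dynamic program, run for every rotation of one word. Ties are broken by a fixed rule on indices, so negating both words does not change the result.

**Lemma 6 (pairwise alignment).** Let $(A(y),B(y))_{y\in V}$ be i.i.d. in $[-K,K]^2$, with mean zero and $\mathbb E[A(y)B(y)]\ge\kappa$, where $0<\kappa\le1$. Put $\delta(\kappa)=(\kappa/(100K))^2$. For each $x$ there is an event "$x$ is *typical*" with these properties.

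- It depends only on the products $A(y)B(z)$.
- It has probability at least $1-Ce^{-cw}$, where $c,C>0$ depend only on $K,\kappa$.
- On this event, for all estimates $\hat A,\hat B$ with matchings $\pi_A,\pi_B$ that are $\delta(\kappa)$-clean at $x$, $\operatorname{Align}(\hat A,\hat B)$ matches $\pi_Ax$ to $\pi_Bx$.

*Proof.* Let $J$ be an arc containing $x$. Let $\tau$ be a matching from $J$ to $J$ without fixed points, required to be increasing along $J$ if $J\ne V$. Put $t=|J|$ and $j=t-|\tau|$, and define
$$\Gamma(J,\tau)=\sum_{y\in J}\big(w+A(y)B(y)\big)-\sum_{(y,z)\in\tau}\big(w+A(y)B(z)\big).$$
Either $j\ge1$, or $J=V$ and $t\ge w$. Call $x$ typical if $\Gamma(J,\tau)\ge(wj+\kappa t)/2$ for all such $J,\tau$. This implies
$$\Gamma(J,\tau)\ge\kappa(t+w)/4.\tag{2}$$

We have $\mathbb E\Gamma\ge wj+\kappa t$, and each site affects $\Gamma$ by at most $6K^2$. By McDiarmid's inequality, a given $(J,\tau)$ violates typicality with probability at most $e^{-a(wj+t)}$, where $a=\kappa^2/(72K^4)$. There are at most $t\binom tj^2$ choices with given $t,j$. Since $wj+t\ge w$, the total probability is at most
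$$e^{-aw/2}\sum_{t\ge1}te^{-at/2}\big(1+e^{-aw/4}\big)^{2t}\le Ce^{-aw/2}$$
for large $w$. Increasing $C$ covers the remaining $w$.

Now let $x$ be typical, $\delta=\delta(\kappa)$ and $\mu=\operatorname{Align}(\hat A,\hat B)$. Let $\nu$ consist of the pairs $(\pi_Ay,\pi_By)$ for $y$ in both domains. Let $\mathcal C$ be the set of $y$ whose pair lies in $\mu$, and suppose $x\notin\mathcal C$.

If $\mathcal C$ is empty, take $J=V$, $\mu'=\mu$ and $\nu'=\nu$. Otherwise, let $J\ni x$ be the open arc between the nearest elements of $\mathcal C$ on either side of $x$; these may coincide. Let $\mu',\nu'$ be the parts of $\mu,\nu$ strictly between the corresponding pairs. In both cases, replacing $\mu'$ by $\nu'$ in $\mu$ gives a matching. Hence $\operatorname{wt}(\nu')\le\operatorname{wt}(\mu')$.

The matching $\tau=\{(y,z):(\pi_Ay,\pi_Bz)\in\mu'\}$ has no fixed points, and is increasing if $J\ne V$. Consider the spans of $\pi_A$ and $\pi_B$ formed by $J$ and the two flanking sites, or the full spans if $|\mathcal C|\le1$. Let $g$ be their total defect and $s$ their total squared error. Cleanness gives
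$$wg+s\le2\delta(t+2+w)\le4\delta(t+w).$$
The matching $\nu'$ misses at most $g$ sites of $J$, and $|\mu'|\le|\tau|+g$. Every pair has weight in $[0,2w]$. The absolute errors of the two estimates on $J$ sum to at most $\sqrt{2ts}$. Therefore
$$\Gamma(J,\tau)\le\operatorname{wt}(\nu')-\operatorname{wt}(\mu')+4wg+2K\sqrt{2ts}\le22K\sqrt\delta\,(t+w).$$
This contradicts (2). ∎

We next merge cycles $P_u$, $u\in U$, where $|U|=D\ge8$, given pairwise matchings $\mu_{uu'}=\mu_{u'u}^{-1}$. A *clique* is a tuple of positions $Q_u\in P_u$, indexed by a subset of $U$, in which every two entries are matched. Two cliques that share an entry agree at all common indices.

Greedily choose a maximal family $O$ of pairwise disjoint cliques of size $D-1$, and call them *columns*. This takes polynomial time, since such a clique is determined by one entry and the omitted index.

Three columns have the same orientation in every $P_u$ where all three have entries. Any four columns have a common index, and the axioms of cyclic order involve at most four points. So these orientations make $O$ a cycle.

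**Lemma 7 (merging).** Let $\pi_u$ be matchings from $V$ to $P_u$, and let $\emptyset\ne\mathcal S\subseteq V$. Suppose that each $x\in\mathcal S$ has a set $G_x$ of at least $D-1$ indices such that $(\pi_ux)_{u\in G_x}$ is a clique and each $\pi_u$, $u\in G_x$, is $\frac12$-clean at $x$. Then there is a matching $\pi$ from $V$ to $O$, with domain $\mathcal S$, such that:

(i) $\pi x$ is the unique column whose entry is $\pi_ux$ for at least $D-2$ indices $u\in G_x$;

(ii) every span $I$ of $\pi$ has defect at most $5|I\setminus\mathcal S|$.

*Proof.* By maximality, some column shares an entry with the clique of $x$. It then agrees with that clique on a set $G'_x\subseteq G_x$ of size at least $D-2$. Two such columns would share an entry, so it is unique. Any three sets $G'_x$ intersect, so $\pi$ is injective and preserves cyclic order.

Let $y,z$ be consecutive elements of $\mathcal S$, with $j$ sites between them. (If $|\mathcal S|=1$, take $y=z$ and use full spans.) Choose two indices $u\in G'_y\cap G'_z$. For each of them, the span of $\pi_u$ from $y$ to $z$ has defect at most $(j+2+w)/(2w)<j+1$. So at most $2j$ positions lie strictly between $\pi_uy$ and $\pi_uz$.

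Every column strictly between $\pi y$ and $\pi z$ uses such a position for one of the two indices. There are thus at most $4j$ such columns, and this stretch contributes at most $5j$ to the defect. Summing over stretches gives (ii). ∎

## 4. A stable recursion without indels

Fix $d^{-1/2}<\theta<1$. In an indel-free broadcast with root spin $+1$, let $W_\ell$ be $(d\theta)^{-\ell}$ times the sum of the spins at depth $\ell$. This is a martingale with mean one. By Hoeffding's lemma, its $j$th increment is conditionally sub-Gaussian with variance proxy $(d\theta^2)^{-j}$. So it has a sub-Gaussian limit $W$, with $\mathbb EW=1$ and $\|W-W_\ell\|_2=O((d\theta^2)^{-\ell/2})$. Splitting at the first level gives
$$W\overset{\text{law}}=\frac1{d\theta}\sum_{i=1}^d\zeta_iW^{(i)},\tag{3}$$
where the $W^{(i)}$ are copies of $W$, the $\zeta_i$ are signs of mean $\theta$, and all are independent.

**Lemma 8.** Some finite linear combination $\phi$ of functions $z\mapsto\sin(tz)$ satisfies
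$$\mathbb E\phi(W)=1,\qquad\mathbb E\phi'(W)=0,\qquad\mathbb E[W\phi'(W)]=0.$$

*Proof.* Otherwise the first functional is a linear combination of the other two on the span of these functions. Put $c(t)=\mathbb E\cosh(tW)$ and $s(t)=\mathbb E\sinh(tW)$; both are entire. Apply the linear relation to $\sin(tz)$ and continue analytically to imaginary $t$. This gives constants $\lambda_1,\lambda_2$ with
$$s(t)=\lambda_1tc(t)+\lambda_2ts'(t).$$
If $\lambda_2=0$, letting $t\to0$ gives $\lambda_1=1$, which contradicts $s(2)\le c(2)$. So $\lambda_2\ne0$, and $|s'(t)|=O(c(t))$ for $t\ge1$.

By (3), $c(d\theta t)\pm s(d\theta t)=(c(t)\pm\theta s(t))^d$. Hence $r=s/c$ satisfies $r(d\theta t)=g(r(t))$, where $g(r)=\tanh(d\operatorname{artanh}(\theta r))$. The function $g$ is increasing, with $g'(0)=d\theta>1$. Since $r(0)=0$ and $r'(0)=1$, we can choose small $t_0,r_0>0$ such that $r\ge r_0$ on $[t_0,d\theta t_0]$ and $g(r_0)\ge r_0$. Then $r\ge r_0$ on $[t_0,\infty)$.

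It follows that $s'=O(s)$ for large $t$. So $s$ and $c$ grow at most exponentially, and $W$ is bounded. But each $\zeta_i$ takes both signs, so (3) gives $\|W\|_\infty\ge\|W\|_\infty/\theta$. This is impossible, as $W\not\equiv0$. ∎

Fix this odd function $\phi$, and let $K\ge1$ bound $|\phi|$, $|\phi'|$ and $|\phi''|$. From now on, $C_0$ denotes constants that depend only on $d,\theta,\phi$, and **not on the block depth $\ell$**. For $\ell\ge3$ define $\eta>0$ by
$$\eta^2=(d\theta^2)^{-\ell}\sum_{j=0}^{\ell}(d\theta^6)^j.$$
Since $d\theta^2>\max(1,d\theta^6)$, we have $\eta\to0$ as $\ell\to\infty$.

For a node $v$ whose height is a positive multiple of $\ell$, let $U$ be the set of its $D=d^\ell$ descendants $\ell$ levels below. Define the *ideal estimates* by $Z_u(x)=\sigma_u(x)$ at leaves, and
$$S_v(x)=(d\theta)^{-\ell}\sum_{u\in U}Z_u(x),\qquad Z_v(x)=\phi(S_v(x)).$$
They are i.i.d. over sites and do not depend on the genealogy. By oddness, there are numbers $a_h$ with $\mathbb E[Z_u(x)\mid\sigma_u(x)]=a_h\sigma_u(x)$ at height $h\ell$.

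**Lemma 9.** For large $\ell$, we have $|a_h-1|\le C_0\eta$ for all $h$. Moreover, at every height, conditionally on $\sigma_v(x)=1$,
$$|\mathbb E\phi'(S)|+|\mathbb E[W_\ell\,\phi'(S)]|\le C_0\eta,\tag{4}$$
where $S=S_v(x)$ and $W_\ell=(d\theta)^{-\ell}\sum_{u\in U}\sigma_u(x)$.

*Proof.* Let $v$ have height $(h+1)\ell$. Given the spins at $U$, the $Z_u(x)$ are independent. So $\|S-a_hW_\ell\|_2\le K(d\theta^2)^{-\ell/2}$, and in a suitable coupling $\|S-a_hW\|_2\le C_0\eta$.

Lemma 8 and Taylor's theorem give $|\mathbb E\phi(aW)-1|\le C_0(a-1)^2$. Thus
$$|a_{h+1}-1|\le C_0(a_h-1)^2+C_0\eta.$$
Since $a_0=1$, the first claim follows by induction when $\eta$ is small. Now both $S$ and $W_\ell$ are within $C_0\eta$ of $W$ in $L^2$. Lemma 8 and the bounds on $\phi',\phi''$ give (4). ∎

We take $\ell$ large enough that $a_h\ge1/2$. Then, for distinct $u,u'\in U$,
$$\mathbb E[Z_u(x)Z_{u'}(x)]\ge\theta^{\operatorname{dist}(u,u')}/4.\tag{5}$$

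## 5. The recursion with indels

Below, $C$ denotes constants that may also depend on $\ell$ and $\varepsilon$, but never on $k,H,p$. Set $w=\lceil C_*\log(1/p)\rceil$. We choose $C_*$ after $\ell$, so that the failure probability in Lemma 6 is at most $p^m$ for all $\kappa\ge\theta^{2\ell}/4$. We choose $p_0$ last.

### The algorithm

At each node $v$ whose height is a multiple of $\ell$, we compute a cyclic word $\hat Z_v:P_v\to[-K,K]$. At a leaf it is the observed word. At other nodes we proceed as follows.

1. Compute $\mu_{uu'}=\operatorname{Align}(\hat Z_u,\hat Z_{u'})$ for each pair in $U$. Let $P_v$ be the resulting cycle of columns.
2. For each $u\in U$, fix five other nodes of $U$ within distance $6$ of $u$, its *neighbours*. For a column $Q$, put $z_u(Q)=\hat Z_u(i)$ if $\mu_{u'u}(Q_{u'})=i$ for at least three neighbours $u'$. If there is no such $i$, put $z_u(Q)=0$.
3. Set $\hat Z_v(Q)=\phi\big((d\theta)^{-\ell}\sum_uz_u(Q)\big)$.

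Step 2 uses close relatives so that its error tolerance does not depend on $\ell$.

### Accounting for errors

For a function $\xi\ge0$ on a cycle, call $x$ *$\delta$-good for $\xi$* if $\sum_{y\in I}\xi(y)\le\delta(|I|+w)$ for every arc $I\ni x$. The next lemma is the Hardy–Littlewood maximal inequality.

**Lemma 10.** If the law of $\xi$ is rotation invariant, then $\mathbb P(x\text{ is not }\delta\text{-good})\le2\,\mathbb E\xi(x)/\delta$.

*Proof.* The sites that are not good are covered by arcs with $\sum_I\xi>\delta|I|$. A minimal subcover covers each site at most twice. So there are at most $2\sum_y\xi(y)/\delta$ such sites. Take expectations. ∎

Fix the thresholds
$$\delta_0=\delta(\theta^6/4)/4,\qquad\delta_1=\delta(\theta^{2\ell}/4)/8,\qquad\delta_2=\delta_1/\ell .$$
Note that $\delta_0$ does not depend on $\ell$.

For an edge from $a$ to its child $b$, give each $y\in V_a$ a penalty of $w$ times the number of indels at $y$ on this edge. The edge is *quiet at $x\in V_a$* if $x$ is $\delta_2$-good for this penalty. In that case $x\in V_b$. By Lemma 10,
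$$\mathbb P(\text{the edge is not quiet at }x\mid V_a)\le2pw/\delta_2.\tag{6}$$
A downward path is quiet at $x$ if each of its edges is. A node $v$ of height $t$ is *long* if $|V_v|\ge2^tw$.

For the analysis, we shall construct a matching $\pi_v$ from $V_v$ to $P_v$ and a *penalty* $\xi_v\ge0$ on $V_v$. With target $Z_v$ and estimate $\hat Z_v$, they will satisfy:

**(P)** $\xi_v=5w$ off $\operatorname{dom}\pi_v$. If this domain is nonempty, every span $I$ has cost at most $\sum_{y\in I}\xi_v(y)$.

Write $\Delta_v(x)=\hat Z_v(\pi_vx)-Z_v(x)$ on the domain, and $\Delta_v(x)=0$ elsewhere. At leaves, $\pi_v$ is the identity and $\xi_v=0$.

**Lemma 11.** Let $v$ be long, and let $u$ be a descendant at most $\ell$ levels below that satisfies (P). If the path from $v$ to $u$ is quiet at $x$, then $u$ is long. Suppose also that $x$ is $\delta$-good for $\xi_u$, where $\delta_1\le\delta\le\delta_0$. Then the restriction of $\pi_u$, viewed as a matching from $V_v$ with target $Z_u$, is $4\delta$-clean at $x$.

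*Proof.* On each edge, inheritance is a matching. If the edge is quiet at $x$, each span $I\ni x$ of this matching has defect at most $\delta_2(|I|+w)/w$. Applied to the full span, this shows that each edge keeps at least half the sites. So $u$ is long.

Goodness gives $\xi_u(x)<5w$, so $x\in\operatorname{dom}\pi_u$. By (P), $\pi_u$ is $\delta$-clean at $x$ on $V_u$. A span $I\ni x$ of the restriction induces spans $I=I_0,I_1,\dots$ along the path, all containing $x$. They satisfy
$$|I_i|+w\le(1+\delta_2)^i(|I|+w)\le2(|I|+w).$$
Defects are subadditive under composition of matchings. So the cost of $I$ is at most $2(\ell\delta_2+\delta)(|I|+w)\le4\delta(|I|+w)$. ∎

Suppose that $\pi_u,\xi_u$ have been constructed for all $u\in U$. If $v$ is long, call $x\in V_v$ *safe* when the following hold.

- **(S1)** All paths from $v$ to $U$ are quiet at $x$.
- **(S2)** The set $G_x$ of $u\in U$ such that $x$ is $\delta_1$-good for $\xi_u$ has size at least $D-1$.
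- **(S3)** The site $x$ is typical for every pair $(Z_u,Z_{u'})$ on $V_v$, with $\kappa$ given by (5).

If $v$ is not long, no site is safe.

By Lemmas 11 and 6, the safe sites satisfy the hypotheses of Lemma 7. Let $\pi_v$ be the matching it provides, or the empty matching if no site is safe. Put $\xi_v=\Delta_v^2$ at safe sites and $\xi_v=5w$ elsewhere. Lemma 7(ii) gives (P).

At a safe site $x$ we also have
$$z_u(\pi_vx)=Z_u(x)+\Delta_u(x)\quad\text{whenever $x$ is $\delta_0$-good for }\xi_u.\tag{7}$$
Indeed, by Lemma 7(i), at least three neighbours $u'$ of $u$ lie in $G_x$ and have entry $\pi_{u'}x$ in the column $\pi_vx$. For each of them, both $\pi_u$ and $\pi_{u'}$ are $\delta(\theta^6/4)$-clean at $x$. Lemma 6 then gives $\mu_{u'u}(\pi_{u'}x)=\pi_ux$.

None of these definitions uses an origin in $V_v$. So, given $V_v$, the law of $\xi_v$ is rotation invariant. Negating all spins negates $Z_v,\hat Z_v,\Delta_v$ and preserves $\pi_v,\xi_v$. Hence $\mathbb E[\Delta_v(x)\mid\sigma_v]$ is an odd function of $\sigma_v$.

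### Errors do not accumulate

For a node $u$ of height $h\ell$, define
$$e_h^2=\sup\mathbb E\,\xi_u(x),\qquad f_h=\sup\big\|\mathbb E[\Delta_u(x)\mid\sigma_u]\big\|_2 .$$
The suprema are over fixed cycles $V_u$ for which $u$ is long. We have $f_h\le e_h$ and $e_0=0$.

**Proposition 12.** If $\ell$ is large enough and then $p_0$ is small enough, $e_h^2\le Cpw^2$ for all $h$.

*Proof.* Let $v$ be long, of height $(h+1)\ell$. Fix $V_v$ and $x\in V_v$, and let $\omega$ be the genealogy between $v$ and $U$.

*Step 1: unsafe sites.* Given any $\omega$ satisfying (S1), all $u\in U$ are long. By Lemma 10, $x$ then fails to be $\delta$-good for $\xi_u$ with probability at most $2e_h^2/\delta$. Define $\gamma\in(0,1)$ by $1+\gamma=2/(1+\theta^2)$. Use (6) for (S1), Lemma 4 with $r=2$ and $s=1$ for (S2), and Lemma 6 for (S3). This gives
$$q:=\mathbb P(x\text{ is not safe})\le C\big(pw+e_h^{2+2\gamma}\big).\tag{8}$$

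*Step 2: splitting the inherited error.* Fix $\omega$ satisfying (S1). Write $\Delta_u(x)=\lambda_u+r_u$, where $\lambda_u$ is the degree-one Fourier part of $\mathbb E[\Delta_u(x)\mid\sigma_u]$. Then $\|\lambda_u\|_2\le f_h$ and $\|r_u\|_2\le e_h$. By oddness, $\mathbb E[r_u\mid\sigma_u]$ has only Fourier degrees at least three.

Let $u,u'$ be at distance $2j>0$. Fourier characters of $\sigma_u$ and $\sigma_{u'}$ are orthogonal unless they use the same set of sites. If that set has size $t$, their correlation is $\theta^{2jt}$. The two subtrees are independent given their top words. By Cauchy–Schwarz,
$$|\mathbb E\lambda_u\lambda_{u'}|\le\theta^{2j}f_h^2,\qquad|\mathbb Er_ur_{u'}|\le\theta^{6j}e_h^2 .$$
These bounds also hold for $j=0$.

Put $T_1=(d\theta)^{-\ell}\sum_u\lambda_u$ and $T_2=(d\theta)^{-\ell}\sum_ur_u$, and set both to zero when (S1) fails. Each $u$ has at most $d^j$ nodes of $U$ at distance $2j$. Summing the covariances, and using hypercontractivity for the last bound, we get for every $\omega$
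$$\|T_1\|_2\le C_0f_h,\qquad\|T_2\|_2\le\eta e_h,\qquad\|T_1\|_4\le\sqrt3\,\theta^{-\ell}f_h.\tag{9}$$

Write $S=S_v(x)$. When $x$ is safe, (7) shows that the algorithm applies $\phi$ to $S+T_1+T_2+T_3$, where $T_3$ comes from the indices $u$ for which $x$ is not $\delta_0$-good. By (S2) there is at most one such index. Therefore
$$\mathbb E[T_3^2;\,x\text{ safe}]\le4K^2(d\theta)^{-2\ell}\,D\cdot2e_h^2/\delta_0\le C_0\eta^2e_h^2 .$$
Since $\phi$ is bounded and Lipschitz, it follows that
$$\Delta_v(x)=\phi(S+T_1)-\phi(S)+R,\qquad\|R\|_2\le C_0\eta e_h+2K\sqrt q.\tag{10}$$
Also $\mathbb E\xi_v(x)=\|\Delta_v(x)\|_2^2+5wq$. Hence
$$\sqrt{\mathbb E\xi_v(x)}\le C_0f_h+C_0\eta e_h+C\sqrt{wq}.\tag{11}$$

*Step 3: cancellation.* Again fix $\omega$ satisfying (S1), and write
$$T_1=(d\theta)^{-\ell}\sum_uc_u\sigma_u(x)+T_1',$$
where $T_1'$ involves only sites other than $x$. Then $|c_u|\le f_h$, and $\|T_1'\|_2\le\|T_1\|_2$ by orthogonality.

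The variable $S$ involves only the site $x$, so it is independent of $T_1'$ given $\sigma_v$. Let $\mathbb E^+$ denote expectation given $\sigma_v(x)=1$. Since $\phi'$ is even and the nodes of $U$ are symmetric,
$$\mathbb E[\phi'(S)T_1\mid\sigma_v,\omega]=\Big(\frac1D\sum_uc_u\Big)\sigma_v(x)\,\mathbb E^+[W_\ell\phi'(S)]+\mathbb E^+[\phi'(S)]\;\mathbb E[T_1'\mid\sigma_v,\omega].$$
By (4) and (9), this has $L^2$ norm at most $C_0\eta f_h$. The Taylor remainder $\phi(S+T_1)-\phi(S)-\phi'(S)T_1$ has $L^2$ norm at most $K\|T_1\|_4^2\le Cf_h^2$. Averaging over $\omega$ and using (10) gives
$$\big\|\mathbb E[\Delta_v(x)\mid\sigma_v]\big\|_2\le C_0\eta e_h+Ce_h^2+C\sqrt q.\tag{12}$$

*Step 4: induction.* Take suprema in (11) and (12), and use (8). As long as $e_h\le1$, we obtain
$$e_{h+1}\le C_0f_h+C_0\eta e_h+\mathcal R,\qquad f_{h+1}\le C_0\eta e_h+\mathcal R,$$
where $\mathcal R=C(w\sqrt p+\sqrt w\,e_h^{1+\gamma})$. Fix this value of $C_0$ and put $s_h=e_h+4C_0f_h$. Choose $\ell$ so that $(C_0+4C_0^2)\eta\le1/4$. Then, for a constant $C_1$,
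$$s_{h+1}\le s_h/4+C_1w\sqrt p+C_1\sqrt w\,s_h^{1+\gamma}.$$
Let $\bar s=2C_1w\sqrt p$. Since $w=O(\log(1/p))$, for small $p$ we have $\bar s\le1$ and $C_1\sqrt w\,\bar s^\gamma\le1/4$. As $s_0=0$, induction gives $s_h\le\bar s$ for all $h$. ∎

## 6. Proof of Theorem 1

### Constants and padding

The last step uses the nodes at a depth $L\ge3$, which we choose before $\ell$. Put $r=2(m+1)$ and choose $j_0$ with $d^{j_0}\ge2dr$. Take $L>j_0$ so large that the following hold.

- $(r-1)\theta^{2(L-j_0)}\le1$.
- Some rule $F$ estimates the root spin with error at most $\beta^*+\varepsilon/4$ from the spins at depth $L$, each multiplied by an independent sign of mean $1/K$.

The second requirement can be met by the Yu–Polyanskiy theorem. Now take $\ell\ge L$ large enough for Proposition 12 and for $d^L|a_h-1|\le\varepsilon/4$ for all $h$.

By simulating at most $L+\ell$ further levels, the algorithm makes the depth $H'=L+h\ell$ for some $h\ge0$. It then simulates an independent copy of the process, from a uniform root word that it knows, and concatenates the two words at each leaf. Sites evolve independently, so this is exactly the process with a longer uniform root word.

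Put $k'=\lceil k/\delta_1\rceil$ and pad to total length $N=k+2k'+2^{H'}w$. The root $o$ is now long. Number its sites $x_0,\dots,x_{N-1}$ cyclically, so that $X_j=\sigma_o(x_{k'+j})$. Lengths at most double along an edge, and columns are disjoint. So all words have polynomial length, and the recursion takes polynomial time.

In this section $U$ is the set of $D=d^L$ nodes at depth $L$. Compute their estimates $\hat Z_u$ and the pairwise matchings $\mu_{uu'}$, and let $\mu_{uu}$ be the identity. We view each $\pi_u$ as a matching from $V_o$.

### Finding the starting point

Let $\bar\sigma$ be the root word with its $k$ unknown letters replaced by $0$. The algorithm knows this word. An arc containing both $x_0$ and an unknown letter has at least $k'$ sites. So $\bar\sigma$, as an estimate of $\sigma_o$ with the identity matching, is $\delta_1$-clean at $x_0$.

Let $J_u^0\in P_u$ be the partner of $x_0$ in $\operatorname{Align}(\bar\sigma,\hat Z_u)$, if there is one. Apply Lemma 6 with $\kappa=\theta^L/4$. Outside an event of probability $Dp^m$,
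$$J_u^0=\pi_ux_0\quad\text{whenever $\pi_u$ is $8\delta_1$-clean at }x_0.\tag{13}$$

### Deciding a letter

For $z\in[-K,K]^U$, let $\operatorname{Decide}(z)$ round each $z_u$ independently to a sign of mean $z_u/K$, and then apply $F$. On the ideal input $(Z_u(x))_u$, the rounded values are the spins $\sigma_u(x)$ times independent signs of mean $a_h/K$. So the error is at most $\beta^*+\varepsilon/2$. Changing the input from $z$ to $z'$ changes the output law by at most $\sum_u|z_u-z'_u|$ in total variation.

Call $x$ *perfect* if all paths to $U$ are quiet at $x$, and $x$ is $\delta_1$-good for every $\xi_u$. By (6), Lemma 10 and Proposition 12, this has probability at least $1-Cpw^2$. Hence, for small $p$,
$$\begin{aligned}&\mathbb P\big(x\text{ is not perfect, or }\operatorname{Decide}((Z_u(x)+\Delta_u(x))_u)\ne\sigma_o(x)\big)\\&\qquad\le\beta^*+\varepsilon/2+Cpw^2+De_h\le\beta^*+3\varepsilon/4.\end{aligned}\tag{14}$$

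### Part (a)

We advance one pointer in each word and correct the pointers by voting, in the spirit of [3]. Let $J_u^{i+1}$ be the position that equals $\mu_{u'u}((J_{u'}^i)^+)$ for more than half of all $u'\in U$. If there is none, leave it undefined. Output
$$\hat X_j=\operatorname{Decide}\big((\hat Z_u(J_u^{k'+j}))_{u\in U}\big),$$
reading $0$ at undefined pointers.

Let $\mathcal G_i$ be the set of $u$ for which $\pi_u$ is $8\delta_1$-clean at $x_i$. Suppose that (13) holds, that $x_0,\dots,x_{k'+k}$ are typical for all pairs, and that
$$|\mathcal G_i\cap\mathcal G_{i+1}|>D/2\qquad(0\le i<k'+k).\tag{15}$$
Then $J_u^i=\pi_ux_i$ for all $u\in\mathcal G_i$, by induction on $i$. Indeed, for $u'\in\mathcal G_i\cap\mathcal G_{i+1}$, Lemma 5 gives $(J_{u'}^i)^+=\pi_{u'}x_{i+1}$. By Lemma 6, $\mu_{u'u}$ maps this to $\pi_ux_{i+1}$ for every $u\in\mathcal G_{i+1}$.

It remains to bound the probability that (15) fails. Call $x_i$ a *checkpoint* if $w$ divides $i$ and $0\le i<k'+k$. By Lemma 5, it suffices that at each checkpoint more than half of the $\pi_u$ are $4\delta_1$-clean.

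Fix a checkpoint $x$. On each path to $U$ that is not quiet at $x$, mark the first edge that is not quiet. Reveal the edges from the top down. By (6), any $m$ given edges are all marked with probability at most $(Cpw)^m$. So, outside an event of probability $C(pw)^m$, at most $m-1$ edges are marked. These lie above at most
$$(m-1)D/d\le D/2-D/(2d)$$
nodes of $U$.

Now consider the nodes $u$ with a quiet path for which $x$ is not $\delta_1$-good for $\xi_u$. If there are at least $D/(2d)$ of them, then $r$ of them have distinct ancestors at depth $j_0$. Apply Lemma 4 with $s=L-j_0$ and $b=Cpw^2$. This event has probability at most $C(pw^2)^{m+1}\le C(pw)^m$.

Outside these two events, Lemma 11 gives the required majority at $x$. There are at most $C(1+k/w)$ checkpoints. So the assumptions of the induction fail with probability at most
$$C(1+k/w)(pw)^m+Ckp^m\le\varepsilon/4+Ck\Lambda(p).$$
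When they hold and $x_{k'+j}$ is perfect, the input to $\operatorname{Decide}$ is the one in (14). This proves (a).

### Part (b)

Perform steps 1 and 2 of the recursion at the root, with $L$ in place of $\ell$, and define safe sites as before. Statements (7) and (8) hold with the same proofs. By Proposition 12, each site is unsafe with probability at most $Cpw$.

At most one column has entry $J_u^0$ for more than half of the $u$. Number the columns cyclically, giving this one the number $0$. If it does not exist, output an arbitrary word. Otherwise let $\hat X_j=\operatorname{Decide}((z_u(Q))_u)$, where $Q$ is column number $k'+j$.

With probability at least $1-Cpw$, the site $x_0$ is safe and (13) holds. If this fails, take the empty alignment. If it holds, column $0$ is $\pi_ox_0$.

Let $B$ be the number of unsafe sites among $x_0,\dots,x_{k'+k}$, so that $\mathbb EB\le Ckpw$. By Lemma 7(ii), the column of each safe $x_i$ in this range has number within $5B$ of $i$. Align each safe unknown site with its column, provided that column was output. This leaves at most $11B$ gaps. The expected number of gaps is therefore at most $Ckpw$. By (7) and (14), each index is a mismatch with probability at most $\beta^*+\varepsilon$. This proves (b).

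### Uniformity in $\theta$

After $\phi$ is chosen, $W$ enters the proof only through the coupling $\|W_\ell-W\|_2\le C_0\eta$. For fixed $\ell$ and $L$, the law of $W_\ell$, the number $\eta$ and the error of $F$ are continuous in $\theta$. Make the choices above with slack. Then the same $W,\phi,L,F,\ell$ work for all $\theta'$ near $\theta$, with common constants and error term $\beta^*(d,\theta)+\varepsilon$.

The function $\beta^*=\sup_H\beta_H$ is lower semicontinuous in $\theta$. So this error term is at most $\beta^*(d,\theta')+2\varepsilon$ for $\theta'$ near $\theta$. Halving $\varepsilon$ and using compactness completes the proof. ∎

## 7. Proof of Theorem 3

When $\theta$ is near $1$, Lemma 4 gains little. We instead use penalties that are exactly independent across subtrees.

Take $\ell=L=3$, $K=1$ and $\phi=\operatorname{sgn}$, with $\operatorname{sgn}0=0$. Then $D=d^3\ge4dm$. The ideal error $\alpha_h=\mathbb P(Z_v(x)\ne\sigma_v(x))$ at height $h\ell$ satisfies
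$$\alpha_{h+1}\le2Dp_s+D^2\alpha_h^2,$$
because an error needs a flip in the top three levels or two errors in $U$. So for small $p_s$ we have $\alpha_h\le4Dp_s$, $a_h\ge1/2$ and $\theta\ge1/2$. We may therefore use $\kappa=2^{-8}$ for all pairs, with $\delta_0=\delta_1=\delta(\kappa)/8$ and $\delta_2=\delta_1/3$.

Put $w=\lceil C_*\log(nk)\rceil$ and pad as before. Let $\mathcal T$ be the event that every site of every long node is typical for all the pairs used there, including the pairs $(\sigma_o,Z_u)$. The tree contains at most $Cn^3kw$ letters. So $\mathbb P(\mathcal T)\ge1-\varepsilon/2$ for large $C_*=C_*(d,\varepsilon)$.

Define safe sites by (S1) and (S2) alone. At a safe site $x$, call $u\in U$ *suspect* if $u\notin G_x$ or $\xi_u(x)>0$. Redefine the penalty recursively:

- $\xi_v(x)=5w$ if $x$ is not safe.
- $\xi_v(x)=0$ if $x$ is safe and no $u$ is suspect.
- $\xi_v(x)=0$ if $x$ is safe, exactly one $u$ is suspect, and $Z_{u'}(x)=\sigma_v(x)$ for all $u'\ne u$.
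- $\xi_v(x)=4$ otherwise.

On $\mathcal T$, the construction of $\pi_v$, property (P) and (7) go through by induction. The only new point is that $\Delta_v^2\le\xi_v$ at safe sites. This holds because $|\Delta_v|\le2$, and in both zero-penalty cases (7) shows that the actual and ideal majorities agree.

The penalties are defined whether or not $\mathcal T$ holds, and we bound them without conditioning on it. They depend only on the genealogy and the flips below the node, not on its word. So, given $\omega$, the $\xi_u$ are independent. Each $\xi_u$ is also independent of the events $\{Z_{u'}(x)\ne\sigma_v(x)\}$, $u'\ne u$, which have probability at most $Cp_s$.

Given $\omega$ satisfying (S1), each $u$ meets the condition for being suspect with probability at most $Ce_h^2$. Therefore
$$e_{h+1}^2\le Cw(pw+e_h^4)+Cp_se_h^2.$$
Since $p_s$ and $pw^3$ are small, induction gives $e_h^2\le Cpw^2$.

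Run the pointer algorithm of part (a), and output the value read in one fixed $\hat Z_u$, replacing $0$ by $1$. At a checkpoint, independence replaces Lemma 4. As $D/(2d)\ge2m$, the relevant probability is at most $C(pw^2)^{2m}\le C(pw)^m$. So each letter is wrong with probability at most
$$\varepsilon/2+C(1+k/w)(pw)^m+Cpw^2+Cp_s.$$
This is at most $\varepsilon$ when $c$ is small. ∎

## 8. Proof of Theorem 2

We return to linear words.

### Part (a)

Reveal the genealogy, the estimator's randomness, and the leaf spins of every site, including the deleted copies. This determines $\hat X$. The $X_j$ are conditionally independent, and $X_j$ differs from any given sign with conditional probability at least $b_j$, where $\mathbb Eb_j=\beta_H$. This proves the first claim.

For a fixed alignment $\psi$, let $t(\psi)$ count its gaps and let $M_\psi$ count its gaps and mismatches together. Conditionally, $M_\psi$ is a sum of $k$ independent indicators, with mean at least $\sum_jb_j$. There are $\binom kt^2$ alignments with $t$ gaps. For $0<\lambda<1$, Hoeffding's lemma gives
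$$\mathbb E\sum_\psi\lambda^{4t(\psi)}e^{\lambda(\sum_jb_j-M_\psi)}\le e^{\lambda^2k/8}(1+\lambda^2)^{2k}\le e^{3\lambda^2k}.$$
Keep only the term of the chosen random alignment, apply Jensen's inequality, and take $\lambda=\sqrt g$. We get
$$\mathbb EM_\psi\ge\big(\beta_H-3\sqrt g-2\sqrt g\log(1/g)\big)k.$$
Subtracting the gaps proves the second claim.

### Part (b)

It suffices to consider estimators that see the tuple $Y$ of words at the $d$ children of the root, since the leaves can be simulated from $Y$. Let $Q_t$ be the law of $Y$ for a uniform root word of length $t$. We first prove
$$d_{\mathrm{TV}}(Q_t,Q_{t+1})\le C(t\Lambda')^{-1/2}.\tag{16}$$
The reason is that deletions in $m$ children can imitate insertions in the other $d-m$. Local ambiguity of lengths also underlies the lower bound in [6].

For even $d$, let $r=1$. For odd $d$, let $r=\lceil\log(1/p)/(2d\log(1/p_s))\rceil$. Define two events on blocks of root sites.

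- $A$, on a block of $r+1$ sites: each of the children $1,\dots,m$ has exactly one deletion, and there are no other indels.
- $B$, on a block of $r$ sites: each of the other $d-m$ children has exactly one insertion, and there are no other indels.

Since $rp$ is bounded, $\mathbb P(A)\ge c(rp)^m$ and $\mathbb P(B)\ge c(rp)^{d-m}$. In both cases the block produces words of length $r$ in the first $m$ children and of length $r+1$ in the others. Let $\nu_A,\nu_B$ be the conditional laws of these tuples.

Every tuple $y$ with these lengths has $\nu_B(y)\ge\tau:=p_s^{d(r+1)}$. When $B$ occurs with output $y$, accept it with probability $\tau\nu_A(y)/\nu_B(y)$, using an independent coin. This defines an event $B'$ of probability $\tau\mathbb P(B)$, on which the output has law exactly $\nu_A$.

For even $d$, we have $d-m=m$ and $\tau$ is constant. For odd $d$, we have $d-m=m-1$ and $\tau\ge c\sqrt p\ge c'rp$. In both cases $\mathbb P(B')\ge c(rp)^m$.

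The bound (16) is trivial for $t\le r$, so assume $t>r$. In a root of length $t+1$, take $\lfloor t/(r+1)\rfloor$ disjoint blocks of length $r+1$. In a root of length $t$, take blocks of length $r$ with the same starting indices. Let $N_A$ count the blocks where $A$ occurs in the first model, and $N_B$ those where $B'$ occurs in the second. Both are binomial, with means at least $ct\Lambda'$.

The law of $Y$ given $A$ in block $i$ of the first model equals its law given $B'$ in block $i$ of the second. Averaging over $i$, for every function $f$ with $|f|\le1$,
$$\frac{\mathbb E_{t+1}[f(Y)N_A]}{\mathbb EN_A}=\frac{\mathbb E_t[f(Y)N_B]}{\mathbb EN_B}.$$
A binomial variable $N$ satisfies $\mathbb E|N/\mathbb EN-1|\le(\mathbb EN)^{-1/2}$. So the two sides are within $C(t\Lambda')^{-1/2}$ of $\mathbb E_{t+1}f$ and $\mathbb E_tf$, respectively. This proves (16).

Now fix $j$, and put $J=\min(j,k+1-j)$ and $s=\lceil(J\Lambda')^{1/3}\rceil$. We may assume that $J\Lambda'$ exceeds a large constant. Then $J$ is large and $s\le J/4$. Let $\rho_i=\mathbb E[\hat X_jX_i]$.

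The pair $(Y,X_i)$ is built from three independent pieces: a sample of $Q_{i-1}$, one root letter with its outputs, and a sample of $Q_{k-i}$. Applying (16) to the two outer pieces gives
$$|\rho_i-\rho_{i+1}|\le C(J\Lambda')^{-1/2}\qquad(j\le i<j+s).$$
The $X_i$ are orthonormal, so $\sum_i\rho_i^2\le1$. Hence some $i$ in this range has $\rho_i\le s^{-1/2}$, and
$$\rho_j\le s^{-1/2}+Cs(J\Lambda')^{-1/2}\le C(J\Lambda')^{-1/6}.$$
Since $\mathbb P(\hat X_j\ne X_j)=(1-\rho_j)/2$, the theorem follows. ∎
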